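\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathcal{S}_m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\chg}{chg}

\title{A short proof of scattering for the equivariant Chern-Simons-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Smith on the $m$-equivariant Chern-Simons-Schr\"odinger equation with $L^2$ data. Solutions are global and scatter for all data when the coupling constant satisfies $g<1$, and for data whose charge is less than that of every nontrivial standing wave when $g\geq1$ and $m\geq0$. We bound the $L^4_{t,x}$ norm directly, using a virial identity in which the generator of dilations is replaced by its arctangent. The resulting functional is bounded on $L^2$ and invariant under scaling. The errors are controlled by the derivative of the main term with respect to a truncation parameter, and a Riccati inequality in that parameter closes the estimate. The proof uses no minimal counterexample, no Littlewood-Paley theory, and no gain of regularity.
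\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Chern-Simons-Schr\"odinger system couples a complex field $\phi$ on $\R^{2+1}$ to a real 1-form $A$. With $D_\alpha=\partial_\alpha+iA_\alpha$, $F=dA$, and a coupling constant $g\in\R$, it reads
\[
\begin{gathered}
D_t\phi=i(D_1^2+D_2^2)\phi+ig|\phi|^2\phi,\\
F_{01}=-\Im(\bar\phi D_2\phi),\qquad F_{02}=\Im(\bar\phi D_1\phi),\qquad F_{12}=-\tfrac12|\phi|^2.
\end{gathered}
\]
See \cite{JaPi90} for its physical origin and \cite{BeBoSa95, LiSmTa14} for the Cauchy problem without symmetry.

We work in the Coulomb gauge with $m$-equivariant fields, $\phi=e^{im\theta}u(t,r)$ for some $m\in\Z$. In this setting $A_r=0$, and the other two components are
\begin{equation}\label{A}
A_\theta=-\frac12\int_0^r|\phi|^2\,s\,ds,\qquad A_0=-\int_r^\infty(m+A_\theta)|\phi|^2\,\frac{ds}{s}.
\end{equation}
The remaining curvature equation, $\partial_tA_\theta=r\Im(\bar\phi\,\partial_r\phi)$, is the integrated continuity equation for $|\phi|^2$. As in \cite{LiSm16}, the system is therefore identified with the single equation
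\begin{equation}\label{CSS}
(i\partial_t+\Delta)\phi=\Lambda(\phi):=V[\phi]\phi,\qquad
V[\phi]:=\frac{2mA_\theta+A_\theta^2}{r^2}+A_0-g|\phi|^2.
\end{equation}
Its \emph{charge} and \emph{energy} are
\[
\chg(\phi):=\int_{\R^2}|\phi|^2dx,\qquad
E(\phi):=\frac12\int_{\R^2}\Big[|\partial_r\phi|^2+\frac{(m+A_\theta)^2}{r^2}|\phi|^2-\frac g2|\phi|^4\Big]dx.
\]
The scaling $\phi\mapsto\lambda\phi(\lambda^2t,\lambda x)$ preserves both the equation and the charge, so the problem is $L^2$-critical.

\begin{defin}[Solutions]
We write $L^2_m$, $H^1_m$ and $\Sm$ for the $m$-equivariant elements of $L^2(\R^2)$, $H^1(\R^2)$ and the Schwartz class. A \emph{solution} on an interval $I$ is a function $\phi\in C(I;L^2_m)\cap L^4_{\mathrm{loc}}(I;L^4_x)$ that satisfies \eqref{CSS} in Duhamel form. A global solution \emph{scatters} if $e^{-it\Delta}\phi(t)$ has limits in $L^2$ as $t\to+\infty$ and as $t\to-\infty$. A \emph{standing wave} is a solution of the form $e^{i\lambda t}\Phi(x)$ with $\lambda\in\R$.
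\end{defin}

The following three theorems are due to Liu and Smith \cite{LiSm16}.

\begin{thm}\label{thm:main}
If $g<1$ and $m\in\Z$, then \eqref{CSS} is globally wellposed in $L^2_m$ and every solution scatters.
\end{thm}

\begin{thm}\label{thm:main2}
If $g=1$ and $m\geq0$, then global wellposedness and scattering hold for data $\phi_0\in L^2_m$ with $\chg(\phi_0)<8\pi(m+1)$.
\end{thm}

\begin{thm}\label{thm:main3}
If $g>1$ and $m\geq0$, then the charges of the nontrivial standing waves in $L^\infty_tL^2_m$ have a positive minimum. Global wellposedness and scattering hold for data $\phi_0\in L^2_m$ whose charge is less than this minimum.
\end{thm}

We derive all three from one estimate. For $m\in\Z$ and $g\in\R$, set
\begin{equation}\label{cmg}
c_{m,g}:=\inf\{\chg(\phi):0\neq\phi\in H^1_m,\ E(\phi)\leq0\},\qquad\inf\emptyset:=\infty.
\end{equation}

\begin{thm}[Spacetime bound]\label{thm:bound}
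Let $m\in\Z$, $g\in\R$ and $0<M<c_{m,g}$. Every $\phi_0\in L^2_m$ with $\chg(\phi_0)\leq M$ is the initial value of a unique global solution $\phi$. This solution scatters and satisfies
\[
\|\phi\|_{L^4(\R\times\R^2)}\leq C(m,g,M).
\]
On this set of data, the map $\phi_0\mapsto\phi$ is Lipschitz from $L^2$ to $L^\infty_tL^2_x\cap L^4_{t,x}$.
\end{thm}

The proof in \cite{LiSm16} follows the scheme of Killip, Tao and Visan \cite{KiTaVi09} for the radial cubic NLS. Concentration compactness produces a minimal blowup solution, which is reduced to a self-similar or a global scenario. In each scenario the solution is shown to be smooth, by means of a Littlewood-Paley analysis of the nonlocal terms, improved radial Strichartz estimates, and a decomposition into incoming and outgoing waves. Only then can the energy and the virial identity be used. Later work at the threshold, such as \cite{LiLi22}, builds on this theorem, and we know of no other proof of it.

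We apply a virial argument to an arbitrary $L^2$ solution. The classical identity is
\[
\frac{d}{dt}\Im\langle(1+r\partial_r)\phi,\phi\rangle=4E(\phi),
\]
and neither side is defined on $L^2$. A cutoff in space or in frequency would select a length scale, which would then have to be tracked in time. We cut off the spectrum of $1+r\partial_r$ instead, replacing this operator by essentially
\[
X_R\approx iR\arctan\Big(\frac{1+r\partial_r}{iR}\Big).
\]
The operator $X_R$ has norm $O(R)$ on $L^2$ and commutes with scaling. Its commutator with the Laplacian yields a truncated kinetic energy $P_R$, which increases with $R$. At each fixed time, the main nonlinear error is bounded by $\|r|\phi|^2\|_{L^\infty}(R\partial_RP_R)^{1/2}$. The first factor is controlled by the Strichartz estimate of one-dimensional type that equivariant functions satisfy. With $S=\|\phi\|_{L^4_{t,x}}^4$ and $p(R)=S+\int P_R\,dt$, we obtain for large $R$ and $S$ that
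\[
p(R)\lesssim R+\big(S\,R\,p'(R)\big)^{1/2}.
\]
While $R\ll S$, this is a Riccati inequality for $p/S\geq1$ in the variable $\log R$. It can hold only on an interval of bounded length, and so $S\lesssim1$.

Several of the ingredients have a history. Bounded functions of the dilation generator with a positive commutator were used by Soffer \cite{So11}, who works with the hyperbolic tangent, and were applied by Liu and Soffer \cite{LiSo25} to nonlinear solutions bounded in $H^1$. An arctangent appears in a propagation estimate in \cite[Appendix E.4]{Qi26}. Using the energy of a smoothed copy of the solution is the idea of the $I$-method \cite{CKSTT02} and of Dodson's frequency-localized Morawetz estimates \cite{Do15, Do16}. The Riccati step is a continuous form of the usual pigeonholing over scales. The weighted Strichartz estimate is taken from \cite{KiTaVi09}. The Cauchy theory and the variational description of the threshold follow \cite{LiSm16} and \cite{ByHuSe12}, and we reprove what we need of them.

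Proofs of scattering without concentration compactness were given by Dodson and Murphy \cite{DoMu17} for an intercritical equation in $H^1$, and recently by Wang \cite{Wa26} for the defocusing cubic NLS in $L^2(\R^2)$. Wang's argument needs no symmetry. It combines a modified energy with bilinear virial estimates, and it concerns local nonlinearities with nonnegative potential energy. The steps that we believe to be new are the fixed-time inequality of Proposition \ref{prop:virial} and its use in Proposition \ref{prop:apriori}.

Section \ref{sec:Cauchy} contains the estimates on $\Lambda$ and the local theory. In \S\ref{sec:Mellin} we construct $X_R$ with the Mellin transform, and in \S\ref{sec:virial} we prove the virial inequality. Theorems \ref{thm:bound} and \ref{thm:main} are proved in \S\ref{sec:bounds}. In \S\ref{sec:focusing} we identify $c_{m,g}$ for $g\geq1$, which gives Theorems \ref{thm:main2} and \ref{thm:main3}.

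\section{The equivariant Cauchy theory}\label{sec:Cauchy}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\langle\phi,\psi\rangle=\int\phi\bar\psi\,dx$. Implicit constants may depend on $m$, on $g$, and on an upper bound for the charges of the functions involved. They never depend on a time interval or on the parameter $R$. We set
\[
Z(\phi):=\|r|\phi|^2\|_\infty.
\]

All of the nonlocal terms are controlled by one averaging operator on radial functions,
\[
Tf(r):=\int_0^\infty\frac{f(s)}{\max(r,s)^2}\,s\,ds=\int_0^\infty f(\lambda r)\min(\lambda,\lambda^{-1})\,d\lambda.
\]

\begin{lem}[Bounds on the potential]\label{lem:V}
Let $\|f\|$ denote any one of the norms $\|f\|_2$, $\|f\|_3$, $\|rf\|_\infty$, $\|r^{-1/2}f\|_2$. Then $T$ is bounded in this norm, and for $\phi,\psi\in L^2_m$,
\[
\|V[\phi]-V[\psi]\|\lesssim\big\||\phi|^2-|\psi|^2\big\|.
\]
\end{lem}

\begin{proof}
The four norms satisfy $\|f(\lambda\,\cdot)\|=\lambda^{-\gamma}\|f\|$ with $\gamma=1,\frac23,1,\frac12$ respectively. Since $0<\gamma<2$, Minkowski's inequality shows that $T$ is bounded.

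The function $W=V[\phi]+g|\phi|^2$ tends to zero as $r\to\infty$. When we differentiate it using \eqref{A}, the two terms containing $(m+A_\theta)|\phi|^2/r$ cancel. Hence
\[
W(r)=2\int_r^\infty(2mA_\theta+A_\theta^2)(\sigma)\,\frac{d\sigma}{\sigma^3}.
\]
Put $\delta=\big||\phi|^2-|\psi|^2\big|$. Because $|A_\theta|\leq\chg(\phi)/4\pi$, and likewise for $\psi$, we obtain
\[
|V[\phi]-V[\psi]|\lesssim\delta+\int_r^\infty\int_0^\sigma\delta(s)\,s\,ds\,\frac{d\sigma}{\sigma^3}=\delta+\frac12T\delta.\qedhere
\]
\end{proof}

\begin{lem}[Bounds on the nonlinearity]
For $\phi,\psi\in L^2_m$,
\begin{align}
\|\Lambda(\phi)-\Lambda(\psi)\|_{4/3}&\lesssim(\|\phi\|_4+\|\psi\|_4)^2\|\phi-\psi\|_4,\label{N4}\\
\|\Lambda(\phi)-\Lambda(\psi)\|_2&\lesssim(\|\phi\|_6+\|\psi\|_6)^2\|\phi-\psi\|_6,\label{N6}\\
\|\Lambda(\phi)-\Lambda(\psi)\|_2&\lesssim(Z(\phi)+Z(\psi))\,\|r^{-1}(\phi-\psi)\|_2,\label{NZdiff}\\
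\|r\Lambda(\phi)\|_2&\lesssim Z(\phi).\label{NZ}
\end{align}
\end{lem}

\begin{proof}
Write $\Lambda(\phi)-\Lambda(\psi)=V[\phi](\phi-\psi)+(V[\phi]-V[\psi])\psi$, and note that $V[0]=0$. H\"older's inequality and the first two norms in Lemma \ref{lem:V} give \eqref{N4} and \eqref{N6}. The third norm gives $|V[\phi]|\lesssim Z(\phi)/r$. This proves \eqref{NZ} and handles the term $V[\phi](\phi-\psi)$ in \eqref{NZdiff}. For the other term, the fourth norm gives
\[
\|(V[\phi]-V[\psi])\psi\|_2\lesssim\|r^{1/2}\psi\|_\infty\,\|r^{1/2}(|\phi|+|\psi|)\|_\infty\,\|r^{-1}(\phi-\psi)\|_2.\qedhere
\]
\end{proof}

\begin{lem}[Strichartz estimates]
Let $\phi$ be $m$-equivariant and solve $(i\partial_t+\Delta)\phi=F$ on an interval containing $t_0$. Then, on that interval,
\begin{align}
\|\phi\|_{L^\infty_tL^2_x\cap L^4_{t,x}\cap L^3_tL^6_x}&\lesssim\|\phi(t_0)\|_2+\|F\|_{L^{4/3}_{t,x}+L^1_tL^2_x},\label{Str}\\
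\|r^{1/2}\phi\|_{L^4_tL^\infty_x}&\lesssim\|\phi(t_0)\|_2+\|F\|_{L^1_tL^2_x}.\label{wStr}
\end{align}
\end{lem}

\begin{proof}
The first bound is the standard Strichartz estimate \cite[Theorem 2.3.3]{Ca03}. For the second we adapt the radial argument of \cite{KiTaVi09}. Let $f$ be $m$-equivariant. We integrate the kernel of $e^{it\Delta}$ in the angle and use the Bessel function bound $|J_m(y)|\lesssim|y|^{-1/2}$ to get
\[
|e^{it\Delta}f(x)|\leq\frac1{2|t|}\int_0^\infty\Big|J_m\Big(\frac{rs}{2t}\Big)\Big|\,|f(s)|\,s\,ds\lesssim|t|^{-1/2}r^{-1/2}\big\||y|^{-1/2}f(y)\big\|_1.
\]
For $m$-equivariant $G$, the Hardy-Littlewood-Sobolev inequality now yields
\[
\Big\|\int e^{-it\Delta}r^{1/2}G(t)\,dt\Big\|_2^2\lesssim\iint\frac{\|G(t)\|_1\|G(t')\|_1}{|t-t'|^{1/2}}\,dt\,dt'\lesssim\|G\|_{L^{4/3}_tL^1_x}^2.
\]
By duality, \eqref{wStr} holds when $F=0$. The general case follows from Duhamel's formula and Minkowski's inequality.
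\end{proof}

\begin{thm}[Cauchy theory]\label{thm:Cauchy}
Each $\phi_0\in L^2_m$ is the initial value of a unique maximal solution $\phi$, defined on an open interval $I$.
\begin{enumerate}
\item The charge is conserved, $\phi\in L^3_{\mathrm{loc}}(I;L^6_x)$, and $\Lambda(\phi)\in L^1_{\mathrm{loc}}(I;L^2_x)$.
\item If $\phi\in L^4(I\times\R^2)$, then $I=\R$ and $\phi$ scatters.
\item On any family of global solutions that is bounded in $L^\infty_tL^2_x\cap L^4_{t,x}$, the dependence on the data is Lipschitz from $L^2$ to that space.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eta>0$ be small in terms of $\chg(\phi_0)$, and take an interval on which $\|e^{it\Delta}\phi_0\|_{L^4_{t,x}}\leq\eta$. By \eqref{N4} and \eqref{Str}, the Duhamel map is a contraction for the $L^4_{t,x}$ distance on the set of equivariant functions with $\|\phi\|_{L^4_{t,x}}\leq2\eta$ and $\|\phi\|_{L^\infty_tL^2_x}\leq\|\phi_0\|_2+1$. Applying the same two estimates to the difference of two solutions, on subintervals where both are small in $L^4_{t,x}$, gives uniqueness and (3).

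The integrability claims in (1) follow from \eqref{Str} and \eqref{N6}. They make $e^{-it\Delta}\phi(t)$ locally absolutely continuous in $L^2$. Since $V$ is real, $\frac d{dt}\|\phi\|_2^2=2\Im\langle V[\phi]\phi,\phi\rangle=0$.

In case (2) we have $\Lambda(\phi)\in L^{4/3}(I\times\R^2)$, so by \eqref{Str} the function $e^{-it\Delta}\phi(t)$ converges in $L^2$ at both ends of $I$. At a finite end the solution could be continued. Hence $I=\R$ and $\phi$ scatters.
\end{proof}

\section{Localization in Mellin frequency}\label{sec:Mellin}

Functions of the operator $\Gamma:=-ir\partial_r$ are Fourier multipliers in the variable $\log r$. For $\phi=e^{im\theta}u(r)\in\Sm$, define
\[
\tilde\phi(z):=\int_0^\infty u(r)\,r^{-iz}\,\frac{dr}r,\qquad\Im z>0.
\]
By Plancherel's theorem in $\log r$, the map $\phi\mapsto\tilde\phi(\cdot+i)$ extends to a unitary map from $L^2_m$ to $L^2(\R)$.

If $u(0)=0$, as is automatic when $m\neq0$, the integral converges for $\Im z>-1$ and is bounded on the strip $\Sigma:=\{0\leq\Im z\leq1\}$. For each $j\geq1$ this applies to $\Gamma^j\phi$, whose transform is $z^j\tilde\phi(z)$. Thus $\tilde\phi$ extends holomorphically to $\Im z>-1$, except for a possible simple pole at $z=0$ when $m=0$, and it decays rapidly at infinity in $\Sigma$.

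By a \emph{symbol} we mean a function $h$ that is holomorphic near $\Sigma$ and grows at most polynomially on $\Sigma$. For $\phi\in\Sm$ we set
\begin{equation}\label{hGamma}
h(\Gamma)\phi:=\frac{e^{im\theta}}{2\pi}\int_{\Im z=1}h(z)\tilde\phi(z)\,r^{iz}\,dz.
\end{equation}
Under the unitary map above, $h(\Gamma)$ becomes multiplication by $h(a+i)$, $a\in\R$. The values of $h$ on the real line govern the norms that scale like $\dot H^1$.

\begin{lem}[Plancherel identities]\label{lem:Pl}
Let $\phi\in\Sm$ and let $h,h_1,h_2$ be symbols. Then $h(\Gamma)\phi\in H^1_m$, and
\begin{align}
\|r^{-1}h(\Gamma)\phi\|_2^2&=\int_\R|h(a)\tilde\phi(a)|^2\,da\qquad\text{if }h(0)=0\text{ or }m\neq0,\label{Pl0}\\
\langle\nabla h_1(\Gamma)\phi,\nabla h_2(\Gamma)\phi\rangle&=\int_\R(a^2+m^2)\,h_1(a)\overline{h_2(a)}\,|\tilde\phi(a)|^2\,da.\label{Pl1}
\end{align}
\end{lem}

\begin{proof}
Under the condition in \eqref{Pl0}, the product $h\tilde\phi$ has no pole in $\Sigma$. We move the contour in \eqref{hGamma} to the real line and apply Plancherel's theorem, which gives \eqref{Pl0}.

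Away from the origin, $\psi=h(\Gamma)\phi$ is smooth and $|\nabla\psi|^2=|r^{-1}\Gamma\psi|^2+m^2|r^{-1}\psi|^2$. We apply \eqref{Pl0} to the symbol $zh(z)$, and also to $h$ if $m\neq0$. This gives \eqref{Pl1} when $h_1=h_2$, and polarization gives the general case. Since a point is removable for $H^1(\R^2)$, we also have $\psi\in H^1_m$.
\end{proof}

We need two symbols. For $R\geq2$ and $\ell:=\log(1+2/R)$, let
\[
\chi_R(z):=\frac{R^2}{R^2+z^2},\qquad k_R(z):=\frac{\log(R+2+iz)-\log(R-iz)}{\ell},\qquad X_R:=k_R(\Gamma),
\]
with principal logarithms. Note that $\chi_R(0)=k_R(0)=1$.

\begin{lem}[The truncated generator]\label{lem:k}
The operator $X_R$ is bounded and skew-adjoint on $L^2_m$, with norm $O(R)$. For $a\in\R$,
\begin{gather}
\Re k_R(a)\geq\chi_R(a),\label{kpos}\\
|k_R(a)-(1+ia)\chi_R(a)|\lesssim R(1-\chi_R(a))+R^{-1}|a|\,\chi_R(a)^{1/2}.\label{kerr}
\end{gather}
\end{lem}

\begin{proof}
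The first claim holds because $k_R(a+i)=\frac{2i}\ell\arctan\frac a{R+1}$ and $\ell\sim1/R$. Next,
\[
\Re k_R(a)=\frac1{2\ell}\log\frac{(R+2)^2+a^2}{R^2+a^2}=\frac1\ell\int_R^{R+2}\chi_\lambda(a)\,\frac{d\lambda}\lambda.
\]
This is an average of numbers in $[\chi_R(a),1]$, which proves \eqref{kpos}.

If $|a|\geq R$, then both terms on the left of \eqref{kerr} are $O(R)$, while $1-\chi_R(a)\geq\frac12$. If $|a|\leq R$, we use $(2R+2)/\ell=R^2+O(R)$ to write
\[
k_R'(a)=\frac{i(2R+2)/\ell}{R^2+2R+a^2-2ia}=i+O\Big(\frac1R+\frac{a^2}{R^2}\Big).
\]
Hence $k_R(a)=1+ia+O(|a|/R+a^2/R)$. In this range $\chi_R(a)\geq\frac12$, $a^2/R\leq2R(1-\chi_R(a))$ and $|1+ia|\lesssim R$, so \eqref{kerr} follows.
\end{proof}

For $\phi\in\Sm$ we define the low-frequency part $\phi_R$, a truncated kinetic energy $P_R$, and a measure $H_R$ of the high frequencies:
\[
\phi_R:=\chi_R(\Gamma)\phi,\qquad
P_R(\phi):=\int_\R(a^2+m^2)\chi_R(a)|\tilde\phi(a)|^2da,\qquad
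H_R(\phi):=R^2\|r^{-1}(\phi-\phi_R)\|_2^2.
\]

\begin{lem}[Low and high frequencies]\label{lem:low}
For $\phi\in\Sm$ and $R\geq2$,
\begin{gather}
\|\phi_R\|_2\leq(1-R^{-2})^{-1}\|\phi\|_2,\qquad Z(\phi_R)\lesssim Z(\phi),\qquad\|\nabla\phi_R\|_2^2\leq P_R(\phi),\label{low}\\
H_R(\phi)\leq R\,\partial_RP_R(\phi).\label{key}
\end{gather}
\end{lem}

\begin{proof}
The transform of $\phi(e^s\cdot)$ is $e^{isz}\tilde\phi(z)$, and $\chi_R(z)=\frac R2\int_\R e^{-R|s|}e^{isz}ds$ on $\Sigma$. Therefore
\[
\phi_R(x)=\frac R2\int_\R e^{-R|s|}\phi(e^sx)\,ds,
\]
and Minkowski's inequality gives the first two bounds. The third follows from \eqref{Pl1} and $\chi_R^2\leq\chi_R$. Finally, on the real line,
\[
R^2(1-\chi_R)^2=\frac{R^2a^4}{(R^2+a^2)^2}=\frac12a^2\,R\,\partial_R\chi_R.
\]
Together with \eqref{Pl0}, this gives \eqref{key}.
\end{proof}

\section{Energy and virial inequalities}\label{sec:virial}

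We split the energy as $2E(\phi)=\|\nabla\phi\|_2^2+U(\phi)$, where
\[
U(\phi):=\int_{\R^2}\Big[\frac{2mA_\theta+A_\theta^2}{r^2}|\phi|^2-\frac g2|\phi|^4\Big]dx.
\]

\begin{lem}[Potential energy]\label{lem:U}
The functional $U$ is $C^1$ on $L^2_m\cap L^4$, with $dU(\phi)f=2\Re\langle f,\Lambda(\phi)\rangle$. It is continuous for the $L^4$ distance on sets of bounded charge. If $\phi$ and $r\partial_r\phi$ belong to $L^2_m\cap L^4$, then
\begin{equation}\label{scaling}
\Re\langle(1+r\partial_r)\phi,\Lambda(\phi)\rangle=U(\phi).
\end{equation}
\end{lem}

\begin{proof}
Since $|A_\theta|\leq\chg(\phi)/4\pi$ and $r^{-2}|A_\theta|\leq\frac12T|\phi|^2$, the functional $U$ is a continuous polynomial on $L^2_m\cap L^4$. A variation $f$ changes $|\phi|^2$ to first order by $\dot\rho=2\Re(f\bar\phi)$, and it changes $A_\theta$ by $-\frac12\int_0^r\dot\rho\,s\,ds$. By Fubini's theorem, the latter change contributes
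\[
-2\pi\int_0^\infty\frac{m+A_\theta}r|\phi|^2\int_0^r\dot\rho\,s\,ds\,dr=\int_{\R^2}A_0\,\dot\rho\,dx.
\]
Thus $dU(\phi)f=\int V[\phi]\dot\rho\,dx$, as claimed. Integrating along a segment and using \eqref{N4} gives the continuity in $L^4$. To get \eqref{scaling}, differentiate $U(\lambda\phi(\lambda\,\cdot))=\lambda^2U(\phi)$ at $\lambda=1$.
\end{proof}

\begin{lem}[Coercivity]\label{lem:coercive}
If $M<c_{m,g}$, there is $\kappa\in(0,1]$ such that $2E(\phi)\geq\kappa\|\nabla\phi\|_2^2$ for all $\phi\in H^1_m$ with $\chg(\phi)\leq M$. If $c_{m,g}<\infty$, then the infimum in \eqref{cmg} is attained, and in particular it is positive.
\end{lem}

\begin{proof}
Consider a sequence $\phi_n\in H^1_m$ of bounded charge with $\|\nabla\phi_n\|_2=1$ and $\limsup E(\phi_n)\leq0$. The embedding $H^1_m\subset L^4$ is compact, by Rellich's theorem and the radial bound $Z(\phi)\lesssim\|\phi\|_2\|\nabla\phi\|_2$ of Strauss \cite{St77}. So a subsequence converges to some $\phi$ weakly in $H^1_m$ and strongly in $L^4$. Along it, $U(\phi)=\lim U(\phi_n)\leq-1$. Hence $\phi\neq0$ and $E(\phi)\leq0$, so that
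\[
c_{m,g}\leq\chg(\phi)\leq\limsup\chg(\phi_n).
\]
Apply this to a sequence violating the first claim, or to a minimizing sequence for \eqref{cmg}. In either case $\|\nabla\phi_n\|_2=1$ can be arranged by scaling.
\end{proof}

The next inequality is the main step. It concerns a single function and involves no time evolution.

\begin{prop}[Virial inequality]\label{prop:virial}
Let $M<c_{m,g}$. There are positive constants $c$, $C$, $R_0$ such that, for $R\geq R_0$ and $\phi\in\Sm$ with $\chg(\phi)\leq M$,
\[
\Re\langle X_R\phi,-\Delta\phi+\Lambda(\phi)\rangle\geq c\big(P_R(\phi)+\|\phi\|_4^4\big)-C\big(Z(\phi)H_R(\phi)^{1/2}+R^{-2}Z(\phi)^2\big).
\]
\end{prop}

\begin{proof}
Abbreviate $P=P_R(\phi)$, $H=H_R(\phi)$, $Z=Z(\phi)$. Choose $R_0\geq2$ so that $M':=(1-R_0^{-2})^{-2}M$ is less than $c_{m,g}$, and let $\kappa$ be the constant of Lemma \ref{lem:coercive} for $M'$. By \eqref{low} we have $\chg(\phi_R)\leq M'$.

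For the linear term, \eqref{Pl1} and \eqref{kpos} give
\begin{equation}\label{linear}
\Re\langle X_R\phi,-\Delta\phi\rangle=\int_\R(a^2+m^2)\Re k_R(a)\,|\tilde\phi(a)|^2da\geq P.
\end{equation}

For the nonlinear term, put $h(z)=k_R(z)-(1+iz)\chi_R(z)$, so that $X_R\phi=(1+r\partial_r)\phi_R+h(\Gamma)\phi$. Then
\begin{equation}\label{split}
\langle X_R\phi,\Lambda(\phi)\rangle=\langle(1+r\partial_r)\phi_R,\Lambda(\phi_R)\rangle+\langle h(\Gamma)\phi,\Lambda(\phi_R)\rangle+\langle X_R\phi,\Lambda(\phi)-\Lambda(\phi_R)\rangle.
\end{equation}
Both $\phi_R$ and $r\partial_r\phi_R$ lie in $H^1_m$ by Lemma \ref{lem:Pl}. By \eqref{scaling}, coercivity and \eqref{low}, the real part of the first term in \eqref{split} is
\[
U(\phi_R)=2E(\phi_R)-\|\nabla\phi_R\|_2^2\geq-(1-\kappa)P.
\]
Since $h(0)=0$, we can estimate the second term by \eqref{Pl0}, \eqref{kerr} and \eqref{NZ}:
\[
|\langle h(\Gamma)\phi,\Lambda(\phi_R)\rangle|\leq\|r^{-1}h(\Gamma)\phi\|_2\|r\Lambda(\phi_R)\|_2\lesssim(H^{1/2}+R^{-1}P^{1/2})Z.
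\]
For the third term, Lemma \ref{lem:k} and \eqref{NZdiff} give
\[
|\langle X_R\phi,\Lambda(\phi)-\Lambda(\phi_R)\rangle|\lesssim R\,Z\,\|r^{-1}(\phi-\phi_R)\|_2=ZH^{1/2}.
\]
Adding \eqref{linear} and applying Young's inequality to $R^{-1}P^{1/2}Z$, we arrive at
\[
\Re\langle X_R\phi,-\Delta\phi+\Lambda(\phi)\rangle\geq\frac\kappa2P-C(ZH^{1/2}+R^{-2}Z^2).
\]

It remains to show that $\|\phi\|_4^4\lesssim P+ZH^{1/2}$. The Gagliardo-Nirenberg inequality gives $\|\phi_R\|_4^4\lesssim\|\phi_R\|_2^2\|\nabla\phi_R\|_2^2\lesssim P$. For the high frequencies,
\[
\|\phi-\phi_R\|_4^4\leq Z(\phi-\phi_R)\,\|\phi-\phi_R\|_2\,\|r^{-1}(\phi-\phi_R)\|_2\lesssim R^{-1}ZH^{1/2}.\qedhere
\]
\end{proof}

\section{Global spacetime bounds}\label{sec:bounds}

We state the a priori estimate for Schwartz functions that solve the equation approximately. Every quantity in its proof is then finite, and no persistence of regularity is needed.

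\begin{prop}[A priori estimate]\label{prop:apriori}
Let $M<c_{m,g}$ and let $I$ be a compact interval. Suppose that $\phi\in C^1(I;\Sm)$ satisfies $\sup_I\chg(\phi(t))\leq M$ and
\[
(i\partial_t+\Delta)\phi=\Lambda(\phi)+e,\qquad\|e\|_{L^1(I;L^2_x)}\leq1.
\]
Then $S:=\|\phi\|_{L^4(I\times\R^2)}^4\leq C(m,g,M)$.
\end{prop}

\begin{proof}
We may assume $S\geq1$. Divide $I$ into at most $2S$ intervals on each of which $\|\phi\|_{L^4_{t,x}}\leq1$. On such an interval, \eqref{N4} and \eqref{Str} give $\|\phi\|_{L^3_tL^6_x}\lesssim1$. Then \eqref{N6} gives $\|\Lambda(\phi)\|_{L^1_tL^2_x}\lesssim1$, and \eqref{wStr} gives $\|r^{1/2}\phi\|_{L^4_tL^\infty_x}\lesssim1$. Summing the fourth powers over the intervals, we obtain
\begin{equation}\label{Zbound}
\int_IZ(\phi(t))^2dt\lesssim S.
\end{equation}

Because $X_R$ is skew-adjoint,
\[
\frac d{dt}\Im\langle X_R\phi,\phi\rangle=2\Re\langle X_R\phi,-\Delta\phi+\Lambda(\phi)+e\rangle.
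\]
When we integrate over $I$, the boundary terms and the contribution of $e$ are $O(R)$. Define
\[
p(R):=S+\int_IP_R(\phi(t))\,dt.
\]
Since $\nabla\phi\in L^2(I\times\R^2)$, this is a $C^1$ function of $R$, and $\int_IH_R(\phi(t))\,dt\leq Rp'(R)$ by \eqref{key}. Proposition \ref{prop:virial}, the Cauchy-Schwarz inequality in time, and \eqref{Zbound} now yield
\begin{equation}\label{Riccati}
p(R)\leq C_1\Big(R+R^{-2}S+\big(S\,R\,p'(R)\big)^{1/2}\Big),\qquad R\geq R_0,
\end{equation}
where $C_1$ and $R_0$ depend only on $m,g,M$.

Increase $R_0$ so that $C_1R_0^{-2}\leq\frac14$, and put $R_1:=S/(4C_1)$. If $R_1\leq R_0$, we are done. Otherwise, for $R_0\leq R\leq R_1$, the first two terms on the right of \eqref{Riccati} contribute at most $S/2\leq p(R)/2$. Therefore
\[
\frac{p'(R)}{p(R)^2}\geq\frac1{4C_1^2SR},\qquad R_0\leq R\leq R_1.
\]
Integrating, we find
\[
\frac1S\geq\frac1{p(R_0)}-\frac1{p(R_1)}\geq\frac{\log(R_1/R_0)}{4C_1^2S}.
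\]
Hence $S=4C_1R_1\leq4C_1R_0\exp(4C_1^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Fix $M_1\in(M,c_{m,g})$. Let $\phi$ be the maximal solution, and let $I\ni0$ be a compact subinterval of its lifespan. By Theorem \ref{thm:Cauchy}(1), we can choose $f_n\in\Sm$ and $F_n\in C(I;\Sm)$ with $f_n\to\phi_0$ in $L^2$ and $F_n\to\Lambda(\phi)$ in $L^1_tL^2_x$. Let $\phi_n\in C^1(I;\Sm)$ solve the linear problem
\[
(i\partial_t+\Delta)\phi_n=F_n,\qquad\phi_n(0)=f_n.
\]
By \eqref{Str}, $\phi_n\to\phi$ in $L^\infty_tL^2_x\cap L^4_{t,x}\cap L^3_tL^6_x$. By \eqref{N6}, it follows that $F_n-\Lambda(\phi_n)\to0$ in $L^1_tL^2_x$. So for large $n$, Proposition \ref{prop:apriori} applies to $\phi_n$ with the charge bound $M_1$. In the limit, $\|\phi\|_{L^4(I\times\R^2)}$ is bounded by a constant that does not depend on $I$ or $\phi_0$. Parts (2) and (3) of Theorem \ref{thm:Cauchy} give the remaining claims.
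\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\phi\in H^1_m$ we have the Bogomol'nyi identity
\begin{equation}\label{Bogo}
2E(\phi)=\Big\|\partial_r\phi-\frac{m+A_\theta}r\phi\Big\|_2^2+\frac{1-g}2\|\phi\|_4^4.
\end{equation}
Indeed, the cross term in the square is
\[
-2\pi\int_0^\infty(m+A_\theta)\,\partial_r|\phi|^2\,dr=2\pi\int_0^\infty(\partial_rA_\theta)|\phi|^2\,dr=-\frac12\|\phi\|_4^4.
\]
The boundary terms vanish along suitable sequences of radii, because $(m+A_\theta)|\phi|^2\in L^1(dr/r)$. If $g<1$, then \eqref{Bogo} shows that $E(\phi)>0$ for $\phi\neq0$. So $c_{m,g}=\infty$, and Theorem \ref{thm:bound} applies to all data.
\end{proof}

\begin{rem}
If the gauge field is deleted, the same argument proves the theorem of \cite{KiTaVi09} on the radial cubic NLS in two dimensions. In the focusing case, Lemma \ref{lem:coercive} is then the sharp Gagliardo-Nirenberg inequality of Weinstein \cite{We83}.
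\end{rem}

\section{The focusing problem}\label{sec:focusing}

In view of Theorem \ref{thm:bound}, it only remains to identify $c_{m,g}$. For $m\geq0$ we use the Jackiw-Pi soliton \cite{JaPi90},
\[
\phi^{(m)}=\sqrt8\,(m+1)\frac{r^m}{1+r^{2m+2}}\,e^{im\theta}\in H^1_m,\qquad\text{for which}\qquad A_\theta=-2(m+1)\frac{r^{2m+2}}{1+r^{2m+2}}.
\]
It satisfies $r\partial_r\phi^{(m)}=(m+A_\theta)\phi^{(m)}$. By \eqref{Bogo}, $E(\phi^{(m)})\leq0$ whenever $g\geq1$, and so $c_{m,g}<\infty$ in this range.

\subsection{The case $g=1$}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $0\neq\phi\in H^1_m$ have $E(\phi)\leq0$. By \eqref{Bogo}, $r\partial_r\phi=(m+A_\theta)\phi$. The functions $b=m+1+A_\theta$ and $n=r^2|\phi|^2$ therefore satisfy
\[
r\partial_rb=-\tfrac12n,\qquad r\partial_rn=2bn,
\]
so $n+2b^2$ is constant. Now $b$ tends to $m+1$ as $r\to0$ and to $m+1-\chg(\phi)/4\pi$ as $r\to\infty$. Hence $n$ also has limits at both ends, and these vanish because $\int_0^\infty n\,dr/r<\infty$. It follows that
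\[
\Big(m+1-\frac{\chg(\phi)}{4\pi}\Big)^2=(m+1)^2.
\]
Since $\phi\neq0$, this forces $\chg(\phi)=8\pi(m+1)$. Thus $c_{m,1}=8\pi(m+1)$.
\end{proof}

\begin{rem}
For $m<0$ the same computation shows that no such $\phi$ exists. Hence $c_{m,1}=\infty$, and all $L^2_m$ solutions of the self-dual equation scatter. Compare \cite{KiKwOh22}, which treats data in a weighted Sobolev space.
\end{rem}

\subsection{The case $g>1$}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By Lemma \ref{lem:coercive}, there is $\Phi\in H^1_m$ with $\chg(\Phi)=c_{m,g}>0$ and $E(\Phi)\leq0$. Any $\phi\in H^1_m$ of charge $c_{m,g}$ satisfies $E(\phi)=\lim_{\alpha\uparrow1}E(\alpha\phi)\geq0$, by \eqref{cmg}. So $\Phi$ minimizes $E$ among the elements of $H^1_m$ with this charge. By Lemma \ref{lem:U} and the Lagrange multiplier rule, there is $\lambda\in\R$ such that
\[
-\Delta\Phi+\Lambda(\Phi)=-\lambda\Phi.
\]
This holds at first against $m$-equivariant test functions, and then against all test functions, since the other angular modes are orthogonal to each term. By \eqref{N6} we have $\Lambda(\Phi)\in L^2$, so $\Phi\in H^2$. Thus $e^{i\lambda t}\Phi$ is a standing wave of charge $c_{m,g}$.

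Conversely, a nontrivial standing wave has infinite $L^4(\R\times\R^2)$ norm, so by Theorem \ref{thm:bound} its charge is at least $c_{m,g}$. The minimum charge is therefore exactly $c_{m,g}$, and Theorem \ref{thm:bound} gives global wellposedness and scattering below it.
\end{proof}

\end{document}
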